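\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of the Kato type theorem for the inviscid limit with a moving rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether Navier-Stokes flows with a no-slip condition converge to Euler flows as the viscosity vanishes. Kato showed that they do exactly when the energy dissipated in a boundary strip of width proportional to the viscosity tends to zero, and Sueur extended this criterion to a fluid in which a rigid body moves freely. In this paper we give a simpler proof of Sueur's theorem. The boundary layer corrector is given by one formula: we pull back the relative Euler velocity by a map which doubles normal distances at the boundary, and we subtract the original field. No vector potential has to be constructed, and a single estimate covers the deformation, vorticity and gradient forms of the criterion.
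\end{abstract}

\section{Introduction}

This paper deals with the inviscid limit of an incompressible fluid which adheres to a moving rigid body. Sueur \cite{Sueur} found several necessary and sufficient conditions for this limit to hold in the energy space, and our purpose is to prove his theorem, with all of its conditions, in a simpler way. To explain where the simplification lies we begin with the case of a fixed wall.

\subsection{A short review of Kato's argument}

Consider Leray solutions $U$ of the Navier-Stokes equations with viscosity $\nu$ in a bounded domain, vanishing on the boundary, and a classical solution $U^E$ of the Euler equations. Assume that the initial data converge in $L^2$. Kato \cite{Kato} proved that $U\to U^E$ in $L^\infty(0,T;L^2)$ if and only if the integral of $\nu|\nabla U|^2$ over $(0,T)$ times a boundary strip of width $c\nu$ tends to $0$. Kelliher \cite{Kelliher} showed that the vorticity may replace the gradient. Other variants are surveyed in \cite{MM}.

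One would like to use $U^E$ as a test field for $U$, but $U^E$ slips along the wall. Kato therefore subtracts from it a divergence free field with the same boundary values, supported in the strip: a corrector, or ``fake'' layer. To build it he first constructs a potential of $U^E$ which vanishes on the boundary \cite[Lemma A1]{Kato}. He then cuts this potential off and differentiates. The same construction is used in recent work, for instance in \cite{SW}, and a comparison of the correctors in use can be found in \cite{Kelliher2}.

\subsection{The case of a moving rigid body}

Let the body initially occupy the closure $\cS_0$ of a smooth bounded connected open subset of $\R^3$, and let $\cF_0:=\R^3\setminus\cS_0$. The body has a positive bounded density, a mass $m$ and an inertia matrix $\cJ_0$, and its center of mass is initially at the origin. At time $t$ it occupies $\cS(t)=h(t)+Q(t)\cS_0$, where the rotation $Q$ is related to the angular velocity $r$ in the body frame by
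\begin{equation}\label{Q}
Q'=Q\,(r\wedge\cdot),\qquad Q(0)=\Id .
\end{equation}
A fluid of density $1$ fills the rest of the space, and gravity is a constant vector $g$. The equations are
\begin{gather*}
\partial_tU+(U\cdot\nabla)U+\nabla P=\nu\Delta U+g,\quad \div U=0\quad\text{outside }\cS(t),\\
U=h'+(Qr)\wedge(x-h)\quad\text{on }\partial\cS(t),\\
mh''=mg-\int_{\partial\cS(t)}\Sigma n,\qquad (Q\cJ_0r)'=-\int_{\partial\cS(t)}(x-h)\wedge\Sigma n .
\end{gather*}
Here $\Sigma:=-P\Id+\nu(\nabla U+(\nabla U)^T)$, and $n$ is the unit normal pointing out of the fluid. In the inviscid system $\nu=0$, and only the normal component of the boundary condition is kept.

Sueur's criterion for this system is Theorem \ref{main} below. Related results have since been obtained for Navier slip conditions \cite{PS} and for a compressible fluid at low Mach number \cite{BNR}. For the theorem itself we know of no proof other than the original one. That proof takes the potential from Kato's lemma, and estimates the remainder by means of Hardy's inequality and a divergence free truncation of the solid velocity. For the vorticity and gradient conditions it is run again, starting from two further weak formulations and energy inequalities, which have to be justified separately.

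None of these ingredients is needed here. We keep Kato's comparison of energies, and we change two things.
\begin{enumerate}
\item The fake layer is $\Phi^*w^E-w^E$. Here $w^E$ is the Euler velocity relative to the body, $\Phi$ is an explicit diffeomorphism of the strip, and $\Phi^*$ is the pull-back which preserves divergence free fields (the Piola transform). The map $\Phi$ fixes the boundary and doubles normal distances there, so that $\Phi^*w^E=2w^E$ on the boundary.
\item We integrate the viscous term over $\R^3$, solid included, so that no boundary term appears. The deformation and the vorticity then differ by a sign, and one computation handles both.
\end{enumerate}
The Piola transform is a standard tool for moving domains, see for instance \cite{MR}, and adjusting a trace by combining rescaled copies of a function is the idea behind Hestenes' reflection \cite{Hestenes}. We are not aware of an earlier use of these devices to build Kato's layer. The way we rewrite the convective term, up to a gradient, is due to Kelliher \cite{Kelliher} for the vorticity and was adapted to the deformation in \cite{Sueur}.

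Sections \ref{change} and \ref{statement} give the setting and the statement. The proof occupies Sections \ref{beginning} to \ref{end}, with two integrations by parts deferred to the Appendix. Apart from the existence of the solutions being compared, it uses no result of the papers cited above.

\section{Change of variables}\label{change}

As in \cite{Serre,Sueur} we work in the frame of the body. For a vector field $\phi$ we write $(\nabla\phi)_{ij}:=\partial_j\phi_i$ and
\[
A_\pm\phi:=\nabla\phi\pm(\nabla\phi)^T,\qquad D(\phi):=\tfrac12A_+\phi,\qquad \curl\phi:=\tfrac12A_-\phi .
\]
For matrices, $A:B:=\sum A_{ij}B_{ij}$ and $|A|^2:=A:A$.

\subsection{Case of the Navier-Stokes equations}

Set $u(t,x):=Q^TU(t,Qx+h)$, $p(t,x):=P(t,Qx+h)$ and
\[
\ell:=Q^Th',\qquad G:=Q^Tg,\qquad u_\cS:=\ell+r\wedge x,\qquad w:=u-u_\cS .
\]
With $\sigma:=-p\Id+2\nu D(u)$, the system becomes
\begin{equation}\label{NS}
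\begin{gathered}
\partial_tu+(w\cdot\nabla)u+r\wedge u+\nabla p=\nu\Delta u+G,\quad\div u=0\quad\text{in }\cF_0,\\
w=0\quad\text{on }\partial\cS_0,\\
m\ell'=mG+m\ell\wedge r-\int_{\partial\cS_0}\sigma n,\qquad
\cJ_0r'=(\cJ_0r)\wedge r-\int_{\partial\cS_0}x\wedge\sigma n .
\end{gathered}
\end{equation}
We extend $u$ by $u_\cS$ in $\cS_0$. The energy space is
\[
\cH:=\{\phi\in L^2(\R^3)\ /\ \div\phi=0\text{ in }\R^3,\ D(\phi)=0\text{ in }\cS_0\}.
\]
Each $\phi\in\cH$ coincides in $\cS_0$ with a rigid field $\phi_\cS:=\ell_\phi+r_\phi\wedge x$. The inner product
\[
(\phi,\psi):=\int_{\cF_0}\phi\cdot\psi+m\,\ell_\phi\cdot\ell_\psi+\cJ_0r_\phi\cdot r_\psi
\]
defines a norm $\|\cdot\|$ on $\cH$, equivalent to the $L^2$ norm. Let $\cX$ be the space of those $\psi\in\cH$, possibly discontinuous across $\partial\cS_0$, for which
\[
\|\psi\|_\cX:=\|\psi\|+\|\psi\|_{W^{1,\infty}(\cF_0)}+\|(1+|x|)\nabla\psi\|_{L^2(\cF_0)}<\infty .
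\]
For $a,\phi\in\cH$ and $\psi\in\cX$ we put
\begin{align*}
L\phi&:=m\ell_\phi-\int_{\cS_0}\phi,\\
\beta(a,\phi,\psi)&:=\det(\cJ_0r_a,r_\phi,r_\psi)-m\det(r_a,\ell_\phi,\ell_\psi)-\int_{\cF_0}\det(r_a,\phi,\psi),\\
b(a,\phi,\psi)&:=\beta(a,\phi,\psi)+\int_{\cF_0}\big[((a-a_\cS)\cdot\nabla)\psi\big]\cdot\phi .
\end{align*}
The linear map $L:\cH\to\R^3$, which accounts for weight and buoyancy, is bounded. The Cauchy-Schwarz inequality gives
\begin{equation}\label{bounds}
|\beta(a,\phi,\psi)|\leq C\|a\|\,\|\phi\|\,\|\psi\|,\qquad
|b(a,\phi,\psi)|\leq C\|a\|\,\|\phi\|\,\|\psi\|_\cX .
\end{equation}

\begin{Definition}\label{weak}
A test field is a $v\in C^1([0,T];\cH)$ which is bounded in $\cX$ and in $H^1(\R^3)$. A Leray solution of \eqref{NS} with initial data $u_0\in\cH$ is a field $u\in C_w([0,T];\cH)\cap L^2(0,T;H^1(\R^3))$ such that, for all test fields $v$ and all $t\in[0,T]$,
\begin{gather}
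\label{WF}
(u,v)(t)-(u_0,v(0))=\int_0^t\Big[(u,\partial_tv)+b(u,u,v)+G\cdot Lv-2\nu\int_{\cF_0}D(u):D(v)\Big],\\
\label{EI}
\tfrac12\|u(t)\|^2+2\nu\int_0^t\!\int_{\cF_0}|D(u)|^2\leq\tfrac12\|u_0\|^2+\int_0^tG\cdot Lu .
\end{gather}
Here $G=Q^Tg$, and $Q$ solves \eqref{Q} with $r=r_u$.
\end{Definition}

Leray solutions exist for all $u_0\in\cH$ and $T>0$, see \cite[Theorem 4.5]{Serre} and \cite[Theorem 4]{Sueur}. Our test fields are among those of \cite{Sueur}, so the definition covers all the solutions considered there.\footnote{Numbers refer to the arXiv version of \cite{Sueur}. The sign of the term $m\det$ in $\beta$ is the one dictated by \eqref{NS}. It is misprinted in Proposition 1 of that version.}

For $\phi,\psi\in\cH\cap H^1(\R^3)$ we have $\int_{\R^3}(\nabla\phi)^T:\nabla\psi=\int_{\R^3}\div\phi\,\div\psi=0$. Since $D(\phi)$ is symmetric and vanishes in $\cS_0$, this gives Korn's identity in the form
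\begin{equation}\label{Korn}
2\int_{\cF_0}D(\phi):D(\psi)=\int_{\R^3}\nabla\phi:\nabla\psi=\int_{\R^3}A_\pm\phi:\nabla\psi .
\end{equation}

\subsection{Case of the Euler equations}

The inviscid system is written in the frame of its own body, and its unknowns carry a superscript $E$. In particular $w^E:=u^E-u^E_\cS$ and $G^E:=(Q^E)^Tg$, where $Q^E$ solves \eqref{Q} with $r^E$ in place of $r$. The system reads
\begin{equation}\label{Euler}
\begin{gathered}
\partial_tu^E+(w^E\cdot\nabla)u^E+r^E\wedge u^E+\nabla p^E=G^E,\quad\div u^E=0\quad\text{in }\cF_0,\\
w^E\cdot n=0\quad\text{on }\partial\cS_0,\\
m(\ell^E)'=mG^E+m\ell^E\wedge r^E+\int_{\partial\cS_0}p^En,\\
\cJ_0(r^E)'=(\cJ_0r^E)\wedge r^E+\int_{\partial\cS_0}p^E\,x\wedge n .
\end{gathered}
\end{equation}
We extend $u^E$ by $u^E_\cS$ in $\cS_0$, and we consider solutions such that
\begin{equation}\label{reg}
u^E\in C^1([0,T];\cH),\qquad\sup_{[0,T]}\|u^E\|_\cX<\infty .
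\end{equation}
This class contains the classical solutions of \cite[Theorem 5]{Sueur}, on any compact interval $[0,T]$ of existence. Their data $u_0^E\in\cH$ are in $H^1\cap C^{1,\lambda}$ in $\cF_0$, with $0<\lambda<1$, and have compactly supported vorticity. These solutions are $C^1$ in time with values in $\cH$, are bounded in $C^{1,\lambda}(\cF_0)$, and satisfy $\nabla u^E=O(|x|^{-3})$ at infinity uniformly in time (see the lines following that theorem).

The next two identities are proved in the Appendix.

\begin{Proposition}\label{identities}
For $a\in\cH$ and $\psi\in\cX$,
\begin{equation}\label{skew}
b(a,\psi,\psi)=0 .
\end{equation}
If $u^E$ solves \eqref{Euler} and satisfies \eqref{reg}, then at each time, for all $\phi\in\cH$,
\begin{equation}\label{WE}
(\partial_tu^E,\phi)=-b(u^E,\phi,u^E)+G^E\cdot L\phi .
\end{equation}
\end{Proposition}

\section{Statement of the main result}\label{statement}

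Let $d(x):=\operatorname{dist}(x,\partial\cS_0)$ and $\Gamma_{c\nu}:=\{x\in\cF_0\ /\ d(x)<c\nu\}$.

\begin{Theorem}[Sueur \cite{Sueur}]\label{main}
Let $c>0$ and $T>0$. Let $u^E$ be a solution of \eqref{Euler} satisfying \eqref{reg}, with initial data $u^E_0$. For each $\nu>0$ let $u$ be a Leray solution of \eqref{NS}, and assume that its initial data $u_0$ tends to $u_0^E$ in $\cH$ as $\nu\to0$. Then the following conditions are equivalent as $\nu\to0$:
\begin{gather}
\label{Cstrong}\sup_{t\in[0,T]}\|u(t)-u^E(t)\|\to0,\\
\label{CD}\nu\int_0^T\!\int_{\Gamma_{c\nu}}|D(u)|^2\to0,\\
\label{Ccurl}\nu\int_0^T\!\int_{\Gamma_{c\nu}}|\curl u|^2\to0,\\
\label{Cgrad}\nu\int_0^T\!\int_{\Gamma_{c\nu}}|\nabla u|^2\to0,\\
\label{Cweak}u(t)\rightharpoonup u^E(t)\text{ weakly in }\cH,\text{ for every }t\in[0,T].
\end{gather}
\end{Theorem}

Condition \eqref{Cstrong} is the convergence in $C([0,T];\cH)$ of \cite{Sueur}, and it includes the uniform convergence of $\ell$ and $r$. The hypotheses are slightly weaker than the original ones: the body need not be simply connected, and the Euler velocity need only be Lipschitz in space.

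From now on $\nu\leq1$ is small, $\Gamma:=\Gamma_{c\nu}$, and $C$ denotes constants independent of $\nu$ and $t$.

\section{Beginning of the proof of Theorem \ref{main}}\label{beginning}

\subsection{Easy part}

Since $|G\cdot Lu|\leq C(1+\|u\|^2)$, Gronwall's lemma, \eqref{EI} and \eqref{Korn} give
\begin{equation}\label{apriori}
\sup_{[0,T]}\|u\|^2+\nu\int_0^T\|\nabla u\|^2_{L^2(\R^3)}\leq C .
\end{equation}
By \eqref{Q}, the derivative of $Q(Q^E)^T$ is $Q\big((r-r^E)\wedge\cdot\big)(Q^E)^T$. Rotations being isometries, it follows that
\begin{equation}\label{G}
|G(t)-G^E(t)|\leq|g|\int_0^t|r-r^E| .
\end{equation}

Clearly \eqref{Cstrong} implies \eqref{Cweak}. Assume \eqref{Cweak}. Then $r\to r^E$ and $Lu\to Lu^E$ pointwise and boundedly on $[0,T]$, so $G\to G^E$ by \eqref{G}. We pass to the limit in \eqref{EI}, using \eqref{Korn}, dominated convergence and the weak lower semicontinuity of the norm:
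\[
\limsup_{\nu\to0}\ \nu\int_0^T\|\nabla u\|_{L^2(\R^3)}^2\leq\tfrac12\|u_0^E\|^2-\tfrac12\|u^E(T)\|^2+\int_0^TG^E\cdot Lu^E .
\]
The right hand side is zero, by \eqref{WE} with $\phi=u^E$ and \eqref{skew}. Hence \eqref{Cgrad} holds. In turn \eqref{Cgrad} implies \eqref{CD} and \eqref{Ccurl}, because $|\nabla u|^2=|D(u)|^2+|\curl u|^2$.

It remains to show that each of \eqref{CD} and \eqref{Ccurl} implies \eqref{Cstrong}.

\subsection{A fake layer obtained by stretching}

Near $\partial\cS_0$, the function $d$ is smooth up to the boundary of $\cF_0$. The normal coordinates $(y,s)\mapsto y-sn(y)$ identify $\partial\cS_0\times(0,c\nu)$ with $\Gamma$, and their Jacobian is bounded above and below independently of $\nu$. In these coordinates $d=s$ and $\nabla d=-n(y)$. In particular $|\Gamma|\leq C\nu$.

\begin{Proposition}\label{fake}
There is $v_F\in C^1([0,T];\cH)$, vanishing outside $\Gamma$ and Lipschitz in $\cF_0$, such that $v:=u^E-v_F$ is a test field and
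\begin{equation}\label{vF}
|v_F|+\nu|\nabla v_F|\leq C\ \text{ in }\cF_0,\qquad
\|\partial_tv_F\|\leq C\|\partial_tw^E\|_{L^2(\Gamma)} .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\delta:=c\nu$ and $\chi(s):=s\max(1-s,0)^3$. This function is $C^2$, with $\chi(0)=0$, $\chi'(0)=1$ and $\chi'\geq-1/4$. Define in $\cF_0$
\begin{equation}\label{formula}
\Phi(x):=x+\delta\,\chi(d/\delta)\,\nabla d,\qquad v_F:=M\,(w^E\circ\Phi)-w^E,
\end{equation}
where $M:=(\det\nabla\Phi)(\nabla\Phi)^{-1}$, and set $v_F:=0$ in $\cS_0$. Outside $\Gamma$ the map $\Phi$ is the identity, so $v_F=0$ there.

\emph{Bounds.} On each normal segment $\Phi$ acts by $s\mapsto s+\delta\chi(s/\delta)$, an increasing bijection of $[0,\delta]$. Thus $\Phi$ maps $\Gamma$ bijectively onto itself and fixes $\partial\cS_0$ pointwise. From
\[
\nabla\Phi=\Id+\chi'(d/\delta)\,\nabla d\otimes\nabla d+\delta\,\chi(d/\delta)\,\nabla^2d
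\]
we get $|\nabla\Phi|+\nu|\nabla^2\Phi|\leq C$ and $\det\nabla\Phi=1+\chi'(d/\delta)+O(\nu)\geq1/2$. Since $w^E$ and $\nabla w^E$ are bounded in $\Gamma$, the first estimate in \eqref{vF} follows. By a change of variables, the linear map $w^E\mapsto v_F$ is bounded on $L^2(\Gamma)$ uniformly in $\nu$. This map does not depend on time, so $v_F\in C^1([0,T];L^2)$ and the second estimate holds.

\emph{Divergence.} The columns of $M$ are $\nabla\Phi_2\wedge\nabla\Phi_3$, $\nabla\Phi_3\wedge\nabla\Phi_1$ and $\nabla\Phi_1\wedge\nabla\Phi_2$, which are divergence free. The chain rule then gives Piola's identity
\[
\div\big(M\,(w^E\circ\Phi)\big)=(\det\nabla\Phi)\,(\div w^E)\circ\Phi=0 .
\]
So $\div v_F=0$ in $\cF_0$.

\emph{Trace.} On $\partial\cS_0$ we have $\nabla\Phi=\Id+n\otimes n$, hence $M=2\Id-n\otimes n$. As $w^E\cdot n=0$, the trace of $v_F$ from the fluid side is $2w^E-w^E=w^E$, and that of $v$ is $u^E_\cS$. Thus $v$ is continuous across $\partial\cS_0$, divergence free on both sides and rigid in $\cS_0$. It therefore belongs to $\cH\cap H^1(\R^3)$, and $v_F=u^E-v$ belongs to $\cH$. By \eqref{reg} and \eqref{vF}, $v$ is a test field for each fixed $\nu$.
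\end{proof}

\section{Core of the proof of Theorem \ref{main}}\label{core}

We use $v=u^E-v_F$ in \eqref{WF}. Since $Lv_F=0$, we obtain with \eqref{Korn}
\begin{equation}\label{cross}
(u,u^E)(t)-(u_0,u_0^E)=\int_0^t\Big[(u,\partial_tu^E)+b(u,u,u^E)+G\cdot Lu^E\Big]+R(t),
\end{equation}
where
\[
R(t):=(u,v_F)(t)-(u_0,v_F(0))-\int_0^t\Big[(u,\partial_tv_F)+b(u,u,v_F)+\nu\int_{\R^3}\nabla u:\nabla v\Big].
\]
Let $e:=u-u^E$ and $e_0:=u_0-u_0^E$. Subtract \eqref{cross} from \eqref{EI}, drop the dissipation, and add $\frac12\|u^E(t)\|^2=\frac12\|u^E_0\|^2+\int_0^t(\partial_tu^E,u^E)$. This yields
\[
\tfrac12\|e(t)\|^2\leq\tfrac12\|e_0\|^2-R(t)+\int_0^t\Big[G\cdot Le-(\partial_tu^E,e)-b(u,u,u^E)\Big].
\]
By \eqref{skew} we have $b(u,u,u^E)=b(u,e,u^E)$. Together with \eqref{WE} for $\phi=e$, this shows that the integrand equals
\[
(G-G^E)\cdot Le-b(e,e,u^E).
\]
By \eqref{G} and \eqref{bounds}, its integral is at most
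$C\big(\int_0^t\|e\|\big)^2+C\int_0^t\|e\|^2\leq C\int_0^t\|e\|^2$.
Gronwall's lemma gives
\begin{equation}\label{stab}
\sup_{[0,T]}\|u-u^E\|^2\leq C\Big(\|u_0-u_0^E\|^2+\sup_{[0,T]}|R|\Big).
\end{equation}

\section{End of the proof of Theorem \ref{main}}\label{end}

Fix the sign $+$ if \eqref{CD} is assumed and the sign $-$ if \eqref{Ccurl} is assumed, and set
\[
\kappa(t):=\nu^{1/2}\|A_\pm u(t)\|_{L^2(\Gamma)},\qquad K(t):=\nu^{1/2}\|\nabla u(t)\|_{L^2(\R^3)} .
\]
Then $\kappa\to0$ in $L^2(0,T)$ by assumption, and $K$ is bounded in $L^2(0,T)$ by \eqref{apriori}. From \eqref{vF} and $|\Gamma|\leq C\nu$ we have
\[
\|v_F\|\leq C\nu^{1/2},\qquad\|\nabla v_F\|_{L^2(\Gamma)}\leq C\nu^{-1/2}.
\]
We estimate the last two terms of $R$ at a time when $u\in H^1(\R^3)$.

\emph{The viscous term.} The field $\nabla v$ equals $\nabla u^E-\nabla v_F$ in $\cF_0$ and $\nabla u^E_\cS$ in $\cS_0$. So \eqref{Korn} and \eqref{reg} give
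\begin{equation}\label{visc}
\nu\Big|\int_{\R^3}\nabla u:\nabla v\Big|=\nu\Big|\int_{\R^3}A_\pm u:\nabla v\Big|\leq C\big(\nu^{1/2}K+\kappa\big).
\end{equation}

\emph{The convective term.} The field $w=u-u_\cS$ is locally $H^1$, divergence free, and zero in $\cS_0$. The one dimensional Poincar\'e inequality along the normals gives
\[
\|w\|_{L^2(\Gamma)}\leq C\nu\|\nabla w\|_{L^2(\Gamma)}\leq C\nu^{1/2}(1+K).
\]
Since $(\nabla u)^Tw=\frac12\nabla|w|^2-r\wedge w$, we have
\[
(w\cdot\nabla)u=(A_\pm u)\,w\pm r\wedge w\mp\tfrac12\nabla|w|^2 .
\]
We now integrate by parts twice in $\cF_0$, using first $\div w=0$ and then $\div v_F=0$. There are no boundary terms, because $w=0$ on $\partial\cS_0$ and $v_F$ has bounded support. We get
\[
\int_{\cF_0}\big[(w\cdot\nabla)v_F\big]\cdot u=-\int_{\cF_0}v_F\cdot\big[(w\cdot\nabla)u\big]=-\int_\Gamma v_F\cdot\big[(A_\pm u)\,w\pm r\wedge w\big].
\]
As $v_F$ and $r$ are bounded, and $|\beta(u,u,v_F)|\leq C\nu^{1/2}$ by \eqref{bounds}, it follows that
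\begin{equation}\label{conv}
|b(u,u,v_F)|\leq C\nu^{1/2}+C\big(\nu^{-1/2}\kappa+1\big)\|w\|_{L^2(\Gamma)}\leq C\big(\nu^{1/2}+\kappa\big)(1+K).
\end{equation}

Integrate \eqref{visc} and \eqref{conv} in time with the Cauchy-Schwarz inequality, and bound the other terms of $R$ by \eqref{apriori} and \eqref{vF}. The result is
\[
\sup_{[0,T]}|R|\leq C\Big(\nu^{1/2}+\|\kappa\|_{L^2(0,T)}+\int_0^T\|\partial_tw^E\|_{L^2(\Gamma_{c\nu})}\Big).
\]
The last integral tends to $0$ by dominated convergence, since $w^E$ does not depend on $\nu$ and $|\Gamma_{c\nu}|\to0$. Hence $R\to0$ uniformly, and \eqref{stab} gives \eqref{Cstrong}. This proves Theorem \ref{main}. \qed

\section{Appendix: proof of Proposition \ref{identities}}

\subsection{Proof of \eqref{skew}}

Clearly $\beta(a,\psi,\psi)=0$. Let $\theta_k(x):=\theta(x/k)$, where $\theta\in C_c^\infty(\R^3)$ is radial and equal to $1$ near $0$. The field $a-a_\cS$ is divergence free in $\R^3$ and zero in $\cS_0$, so
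\[
\int_{\cF_0}(a-a_\cS)\cdot\nabla(\theta_k|\psi|^2)=0 .
\]
Since $(r_a\wedge x)\cdot\nabla\theta_k=0$ and $\psi\in L^2\cap L^\infty$, the term containing $\nabla\theta_k$ is bounded by $Ck^{-1}\int_{\cF_0}(|a|+|\ell_a|)|\psi|^2\to0$. The other term tends to $2b(a,\psi,\psi)$ as $k\to\infty$, by dominated convergence.

\subsection{Proof of \eqref{WE}}

Fix a time and set $q:=p^E-G^E\cdot x$. The fluid equation and \eqref{reg} show that $\nabla q\in L^2(\cF_0)$. Extend $q$ to $\cS_0$ as a locally $H^1$ function on $\R^3$. Gradients and divergence free fields are orthogonal in $L^2(\R^3)$, and $n$ points into $\cS_0$. Hence, for $\phi\in\cH$,
\[
\int_{\cF_0}\nabla q\cdot\phi=-\int_{\cS_0}\nabla q\cdot\phi_\cS=\int_{\partial\cS_0}q\,\phi_\cS\cdot n=\int_{\partial\cS_0}p^E\phi_\cS\cdot n+G^E\cdot\int_{\cS_0}\phi .
\]
Now integrate the fluid equation in \eqref{Euler} against $\phi$, multiply the two solid equations by $\ell_\phi$ and $r_\phi$, and add. The integrals of $p^E$ cancel, and there remains
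\[
(\partial_tu^E,\phi)=-\int_{\cF_0}\big[(w^E\cdot\nabla)u^E\big]\cdot\phi+\beta(u^E,u^E,\phi)+G^E\cdot L\phi .
\]
This is \eqref{WE}, because $\beta$ is antisymmetric in its last two arguments.

\begin{thebibliography}{99}

\bibitem{BNR} K. Bhandari, \v{S}. Ne\v{c}asov\'a and A. Roy, Boundary layer criterion for the low Mach number and inviscid limits in compressible fluid-rigid body interaction, arXiv:2610.35441.

\bibitem{Hestenes} M. R. Hestenes, Extension of the range of a differentiable function, Duke Math. J. 8 (1941), 183--192.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in Seminar on nonlinear partial differential equations (Berkeley, 1983), Math. Sci. Res. Inst. Publ. 2, Springer, 1984, 85--98.

\bibitem{Kelliher} J. P. Kelliher, On Kato's conditions for vanishing viscosity, Indiana Univ. Math. J. 56 (2007), 1711--1721.

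\bibitem{Kelliher2} J. P. Kelliher, The strong vanishing viscosity limit with Dirichlet boundary conditions, Nonlinearity 36 (2023).

\bibitem{MM} Y. Maekawa and A. Mazzucato, The inviscid limit and boundary layers for Navier-Stokes flows, arXiv:1610.05372.

\bibitem{MR} C. M\^indril\u{a} and A. Roy, Existence of weak solutions for incompressible fluid-Koiter shell interactions with Navier slip boundary condition, arXiv:2602.20016.

\bibitem{PS} G. Planas and F. Sueur, On the ``viscous incompressible fluid + rigid body'' system with Navier conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 55--80.

\bibitem{SW} J. Schr\"oder and E. Wiedemann, On the vanishing viscosity limit for inhomogeneous incompressible Navier-Stokes equations on bounded domains, arXiv:2507.01642.

\bibitem{Serre} D. Serre, Chute libre d'un solide dans un fluide visqueux incompressible. Existence, Japan J. Appl. Math. 4 (1987), 99--110.

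\bibitem{Sueur} F. Sueur, A Kato type theorem for the inviscid limit of the Navier-Stokes equations with a moving rigid body, Comm. Math. Phys. 316 (2012), 783--808; arXiv:1110.6065.

\end{thebibliography}

\end{document}
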